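\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\medskip\noindent #1}

\begin{document}

\title{Orbit closures as Ulm invariants: A short proof of Hjorth's dichotomy for orbit cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{\S0 Preface}

To classify the orbits of a group by invariants from a set $I$ is to inject the set of orbits into $I$. The axiom of choice supplies such injections too cheaply, so one looks for them in a model like $L(\R)$, where the size of a quotient reflects the difficulty of the classification problem. Two sizes matter here. One is that of $2^{<\omega_1}$, the set of binary sequences of countable length, which is where the Ulm invariants of countable abelian $p$-groups lie. The other is that of $\R/\Q$. This paper gives a short proof of the main theorem of \cite{orbit}.

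\head{0.1. Theorem} (Hjorth; $\mathrm{AD}^{L(\R)}$). Suppose that $X$ is a Polish $G$-space, for $G$ a Polish group, and that $A\subseteq X$ belongs to $L(\R)$. Then in $L(\R)$ either

(I) $A/G$ injects into $2^{<\omega_1}$; or

(II) $\R/\Q$ injects into $A/G$.

\medskip
Hjorth deduces this from a theorem of ZF+DC which assumes only that sets of reals are $\infty$-Borel and that there is no $\omega_1$-sequence of distinct reals, and which gives a continuous embedding of $E_0$ in case (II). That theorem and its corollary for $L(\R)$ are 3.1 and 3.2 of \cite{orbit}. Both are proved in full below, under the same numbers. The other results of \cite{orbit} are not considered.

The theorem descends from the Glimm--Effros dichotomy, which Harrington, Kechris and Louveau \cite{hkl} extended to all Borel equivalence relations. The case $A=X$ is due to Hjorth and Kechris \cite{hk} and independently to Becker. For arbitrary equivalence relations in $L(\R)$, Hjorth \cite{definable} obtained a dichotomy with invariants in some $2^\kappa$. Kanovei \cite{kanovei} obtained invariants in $2^{<\omega_1}$ in Solovay's model, using the topology generated by the ordinal definable sets.

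The only earlier proof of 0.1 that I know is the one in \cite{orbit}. It attaches to an orbit the model $\mathrm{HOD}_S^{L[S,g\cdot x]}$, for generic $g$, and uses Vop\v{e}nka forcing over that model to put the orbit in a Borel subset of $A$. A computation of stabilizers shows that the orbit relation on this subset is Borel. The effective form of \cite{hkl} then gives a separating family, and a collapse forcing argument from \cite{hk} removes the dependence on codes.

None of these steps is needed here, and no earlier dichotomy theorem is used. We attach to a point $x$ the list of all Lipschitz functions on $G$ that can be defined from it equivariantly. The invariant is the \emph{orbit closure} $K$ of this enriched point. The one new observation, Claim 1 in \S3, is that the orbit contains a point lying in every dense open set definable from $K$. After that, Baire category in $K$ decides between (I) and (II).

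Several ingredients are borrowed. The space of Lipschitz functions, and the use of distance functions to map into it, come from Hjorth's work on universal actions \cite{universal}. Lemma 1.3 is the usual Glimm--Effros construction, essentially \cite[3.4.5]{bk}. Claim 2 combines Solovay's argument for the Baire property \cite{solovay} with the topological zero-one law. Claim 1 can be viewed as an equivariant, topological counterpart of Vop\v{e}nka's theorem. Collapsing a countable wellordered set attached to an orbit, and comparing two generic points through a third, are devices found in \cite[3.3 and 4.8]{orbit}.

Background is in \S1 and \S2, and the proof is in \S3. We work in ZF+DC throughout.

\sect{\S1 On Polish $G$-spaces}

\head{1.1. Definition.} For $G$ a Polish group, a \emph{Polish $G$-space} is a Polish space $X$ with a continuous action of $G$. Its orbit equivalence relation is $E^X_G$, and $A/G$ is the set of orbits meeting $A$. A \emph{$G$-map} is any function $f$ between $G$-spaces with $f(g\cdot x)=g\cdot f(x)$; no regularity is required. $E_0$ is eventual agreement on $2^\omega$. We write $E_0\sqsubseteq_c E^X_G|_A$ if there is a continuous injection $e:2^\omega\to A$ with $aE_0b\Leftrightarrow e(a)E^X_Ge(b)$.

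\medskip
Recall that $\R/\Q$ injects into $2^\omega/E_0$. Indeed $r=\lfloor r\rfloor+\sum_{n\geq2}r_n/n!$, where $r_n=\lfloor n!\,r\rfloor\bmod n$. Two reals differ by a rational exactly when their digits $r_n$ eventually agree, and $r_n$ can be written as a block of $n$ bits.

\head{1.2. Example} (see \cite[1.4]{universal}). By the Birkhoff--Kakutani theorem, $G$ has a compatible right invariant metric $d\leq 1$. Put
\[\Lip=\{u:G\to[0,1]\ :\ |u(g)-u(h)|\leq d(g,h)\text{ for all }g,h\},\]
with the topology of pointwise convergence. Restriction to a countable dense subset of $G$ identifies $\Lip$ with a closed subspace of a countable power of $[0,1]$, so it is Polish. By right invariance $G$ acts on it by
\[(h\cdot u)(g)=u(gh).\]
The action is continuous, since $|u'(gh')-u(gh)|\leq d(gh',gh)+|u'(gh)-u(gh)|$. For every $W\subseteq G$ the function $g\mapsto d(g,W)$ is in $\Lip$, with the convention $d(g,\emptyset)=1$.

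\head{1.3. Lemma.} Let $K$ and $X$ be Polish $G$-spaces, where $K$ has a dense orbit. Let $C\subseteq K$ be a dense $G_\delta$ and $q:C\to X$ a continuous map such that

(i) if $k,l\in C$ lie in one orbit, then so do $q(k),q(l)$;

(ii) $F=\{(k,l)\in C^2:q(k)E^X_Gq(l)\}$ is meager in $K^2$.

\noindent Then $E_0\sqsubseteq_cE^X_G|_{q[C]}$.

\head{Proof.} Fix a complete metric on $K$, and write $C=\bigcap_nC_n$ with each $C_n$ open. The set $N=\{(k,l)\in C^2:q(k)=q(l)\}$ is meager and relatively closed in the comeager set $C^2$, so it is nowhere dense. Hence there are symmetric dense open sets $D_0\supseteq D_1\supseteq\cdots$ in $K^2$ with
\[D_n\subseteq C_n\times C_n,\qquad D_0\cap N=\emptyset,\qquad F\cap\textstyle\bigcap_nD_n=\emptyset.\]

We choose nonempty open $U_n\subseteq K$ and elements $g_s\in G$ for $s\in2^n$, starting with $U_0=K$ and $g_\emptyset=1$. At stage $n$ the set $\bigcap_{s,t\in2^n}(g_s,g_t)^{-1}\cdot D_n$ is dense open. So there are nonempty open $V,W$, with closures inside $U_n$, such that for all $s,t\in2^n$
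\[g_s\cdot V\times g_t\cdot W\subseteq D_n\]
and both factors have diameter below $2^{-n}$. A dense orbit meets both $V$ and $W$, so for some $h\in G$ the set $U_{n+1}=V\cap h^{-1}\cdot W$ is nonempty. Put $g_{s0}=g_s$ and $g_{s1}=g_sh$. Then $g_{s0}\cdot U_{n+1}\subseteq g_s\cdot V$ and $g_{s1}\cdot U_{n+1}\subseteq g_s\cdot W$.

For $a\in2^\omega$ let $e(a)$ be the unique point of $\bigcap_ng_{a|n}\cdot U_n$. The map $e$ is continuous, and
\[a(n)\neq b(n)\ \Rightarrow\ (e(a),e(b))\in D_n.\]
It follows that $e$ takes values in $C$, that $q\circ e$ is injective, and that $(e(a),e(b))\notin F$ when $a$ and $b$ differ infinitely often. If $a$ and $b$ agree from $n$ on, then $g=g_{b|n}g_{a|n}^{-1}$ satisfies $gg_{a|m}=g_{b|m}$ for all $m\geq n$, so $g\cdot e(a)=e(b)$. By (i), $q\circ e$ is the required embedding. $\Box$

\sect{\S2 On definability}

\head{2.1. Definition.} For any set $z$, $\mathrm{OD}_z$ is the class of sets definable from ordinals and the single parameter $z$.

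\medskip
We use the standard theorem of ZF that $\mathrm{OD}_z$ is a class definable from $z$ and carries a wellorder definable from $z$ (see \cite[Chapter 13]{jech}).

\head{2.2. Definition.} Let $X$ be a Polish space with basis $(X_n)_{n\in\omega}$. \emph{Codes} $c$, and the sets $B_c\subseteq X$ they describe, are generated by three rules:

(i) each $n\in\omega$ is a code, describing $X_n$;

(ii) if $c$ is a code, then $\neg c$ is a code, describing $X\setminus B_c$;

(iii) if $(c_i)_{i<\gamma}$ is a sequence of codes of any ordinal length, then $\bigvee_ic_i$ is a code, describing $\bigcup_iB_{c_i}$.

\noindent A set is \emph{$\infty$-Borel} if it has a code.

\medskip
It is well known that these are the sets $\{x:L_\alpha[S,x]\models\varphi(S,x)\}$ with $S\subseteq\alpha$, which is the form of the definition in \cite{orbit}; see \cite{ck,larson}. (To pass from that form to a code, name the elements of $L_\alpha[S,x]$ by a wellordered set of terms independent of $x$. Existential quantifiers then become wellordered unions.) Analytic sets are $\infty$-Borel: the classical recursion presenting an analytic set as an intersection of $\omega_1$ Borel sets \cite[25.16]{kechris} writes down a code.

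The following standard facts are used only in passing from 3.1 to $L(\R)$. As usual, the spaces and actions are taken to lie in that model.

\head{2.3. Theorem.} Under $\mathrm{AD}^{L(\R)}$ the following hold in $L(\R)$.

(i) DC holds, and there is no $\omega_1$-sequence of distinct reals.

(ii) (Woodin) Every subset of a Polish space is $\infty$-Borel.

(iii) (Comeager uniformization) If $K,X$ are Polish and $R\subseteq K\times X$ has comeager projection to $K$, then there are a dense $G_\delta$ set $C\subseteq K$ and a continuous $q:C\to X$ whose graph lies in $R$.

\medskip
For (i) and (ii) see \cite{ck,larson}. Part (iii) is the usual consequence of the determinacy of the unfolded Banach--Mazur game, for which see \cite[\S21]{kechris}. It serves only to make the embedding in 3.2 land in a set that is not invariant, and is not needed for 0.1.

\sect{\S3 The Ulm-type dichotomy}

\head{3.1. Theorem.} Assume ZF+DC and that there is no $\omega_1$-sequence of distinct reals. Let $X$ be a Polish $G$-space and let $A\subseteq X$ be invariant and $\infty$-Borel. Then either

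(I) there is $\theta:A\to2^{<\omega_1}$ with $xE^X_Gy\Leftrightarrow\theta(x)=\theta(y)$ for all $x,y\in A$; or

(II) $E_0\sqsubseteq_cE^X_G|_A$.

\head{Proof.} Write $E=E^X_G$. This relation is analytic, so it has a code. Let $z$ be a tuple consisting of $G$, $d$, $X$, the action, enumerated bases for $X$, $X^2$ and $\Lip$, and codes for $A$ and $E$. \emph{Definable} will mean $\mathrm{OD}_z$, and \emph{$K$-definable} will mean $\mathrm{OD}_{(z,K)}$. Points and open subsets of a Polish space can be coded by reals, so by hypothesis every wellorderable family of points or of open sets is countable.

\head{\it The invariant.} For $x\in X$ consider the set
\[\{f(x)\ :\ f\text{ is a definable $G$-map from $X$ to }\Lip\}.\]
Order its elements according to the first $f$, in the wellorder of $\mathrm{OD}_z$, that produces them. This is a wellorder, so the set is countable. Let $(u^x_\xi)_{\xi<\alpha(x)}$ be its increasing enumeration, and put
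\[\pi(x)=\bigl(x,(u^x_\xi)_{\xi<\alpha(x)}\bigr),\qquad K(x)=\overline{G\cdot\pi(x)}\subseteq X\times\Lip^{\alpha(x)},\]
where $G$ acts coordinatewise. Since $\alpha(x)<\omega_1$, the set $K(x)$ is a Polish $G$-space with a dense orbit. The maps $x\mapsto\pi(x)$ and $x\mapsto K(x)$ are definable. Two $G$-maps agree at $x$ if and only if they agree at $g\cdot x$, and therefore
\[\alpha(g\cdot x)=\alpha(x),\qquad\pi(g\cdot x)=g\cdot\pi(x),\qquad K(g\cdot x)=K(x).\]

A basic open set of $X\times\Lip^{\alpha(x)}$ is named by a tuple $(n,\xi_1,m_1,\dots,\xi_j,m_j)$, which puts the first coordinate in the $n$th basic set of $X$ and the coordinate $\xi_i<\alpha(x)$ in the $m_i$th basic set of $\Lip$. The names of the basic sets meeting $K(x)$ form a countable subset of $\omega_1^{<\omega}$, which determines $\alpha(x)$ and $K(x)$. A fixed injection $\omega_1^{<\omega}\to\omega_1$ turns it into a bounded subset of $\omega_1$, and so into some $\theta(x)\in2^{<\omega_1}$. Thus (I) holds provided that
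\[K(x)=K(y)\ \Rightarrow\ xEy\qquad\text{for all }x,y\in A.\tag{$*$}\]

For the three claims, fix $x\in X$, write $K=K(x)$, and let $p:K\to X$ be the projection. Call a point of $K$, or of $K^2$, \emph{generic} if it belongs to every $K$-definable dense open subset of that space. There are only countably many such sets, so the generic points form a dense $G_\delta$.

\head{Claim 1.} For some $g\in G$ the point $\pi(g\cdot x)$ is generic in $K$.

\medskip
Let $U\subseteq K$ be dense, open and $K$-definable. By the Baire category theorem in $G$, it is enough to show that the open set $\{g:g\cdot\pi(x)\in U\}$ is dense.

Letting the parameter $K$ vary in the definition of $U$, write $U=\Phi(K)$ for a definable function $\Phi$, with value $\emptyset$ wherever the definition fails to specify a set. For every $y\in X$ put
\[W_y=\{g\in G:\pi(g\cdot y)\in\Phi(K(y))\},\qquad f(y)(g)=d(g,W_y).\]
We must show that $W_x$ is dense. Since $W_{h\cdot y}=W_yh^{-1}$, right invariance gives $f(h\cdot y)(g)=f(y)(gh)$. So $f$ is a definable $G$-map from $X$ to $\Lip$, and hence $f(x)=u^x_\xi$ for some $\xi<\alpha(x)$.

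Now $(y,v)\mapsto v_\xi(1_G)$ is a continuous function on $K$, and its value at $g\cdot\pi(x)$ is
\[u^x_\xi(g)=d(g,W_x).\]
It therefore vanishes on $U\cap G\cdot\pi(x)$. That set is dense in $K$, being the intersection of a dense open set with a dense set. So the function vanishes on all of $K$, and $d(g,W_x)=0$ for every $g$. \hfill($\Box$ Claim 1)

\head{Claim 2.} The statement $p(k)\in A$ holds for all generic $k\in K$ or for none. The statement $p(k)Ep(l)$ holds for all generic $(k,l)\in K^2$ or for none.

\medskip
Assign an open set $O_c\subseteq K$ to each code $c$ by
\[O_n=p^{-1}[X_n],\qquad O_{\neg c}=K\setminus\overline{O_c},\qquad O_{\bigvee_ic_i}=\textstyle\bigcup_iO_{c_i}.\]
If $c$ is definable, then so are its subcodes. Also $O_c\cup O_{\neg c}$ is then a $K$-definable dense open set, so each generic point lies in exactly one of $O_c$ and $O_{\neg c}$. By induction on definable $c$ we obtain
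\[p(k)\in B_c\ \Leftrightarrow\ k\in O_c\qquad\text{for all generic }k.\]

Let $c$ be the code for $A$, and suppose that $O_c$ and $O_{\neg c}$ are both nonempty. As $K$ has a dense orbit, $O_c\cap g^{-1}\cdot O_{\neg c}$ is nonempty for some $g$. This open set contains a point $k$ such that $k$ and $g\cdot k$ are both generic. Then $p(k)\in A$ and $g\cdot p(k)\notin A$, contradicting invariance. So one of the two sets is empty, which gives the first assertion.

The second is the same argument for $G\times G$ acting on $K^2$, with the map $p\times p$ and the invariant set $E\subseteq X^2$. \hfill($\Box$ Claim 2)

\head{Claim 3.} If $k\in K$ is generic, then $(k,l)$ is generic for comeager many $l\in K$.

\medskip
Let $D\subseteq K^2$ be dense, open and $K$-definable, and let $V$ be a nonempty basic open subset of $K$. The projection of $D\cap(K\times V)$ to the first coordinate is dense, open and $K$-definable, so it contains $k$. Hence the open set $\{l:(k,l)\in D\}$ meets every such $V$, and is dense. Now intersect over the countably many $D$. \hfill($\Box$ Claim 3)

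\medskip
By Claim 2 there are two cases.

\head{Case 1.} For every $x\in A$, all generic $(k,l)\in K(x)^2$ satisfy $p(k)Ep(l)$.

Suppose $x,y\in A$ and $K(x)=K(y)=K$. By Claim 1 there are $g,h\in G$ with $\pi(g\cdot x)$ and $\pi(h\cdot y)$ generic in $K$. By Claim 3 some $l\in K$ forms a generic pair with each of them. Then $g\cdot x$ and $h\cdot y$ are both equivalent to $p(l)$, so $xEy$. This proves $(*)$, and (I) holds.

\head{Case 2.} For some $x\in A$, no generic $(k,l)\in K(x)^2$ satisfies $p(k)Ep(l)$.

Then $\{(k,l):p(k)Ep(l)\}$ is meager in $K(x)^2$. Let $C$ be the set of generic points of $K(x)$. By Claim 1 some point of $C$ projects into the orbit of $x$, and hence into $A$. By Claim 2, $p[C]\subseteq A$. So 1.3, applied to $q=p|_C$, gives (II). $\Box$

\head{3.2. Corollary.} Assume $\mathrm{AD}^{L(\R)}$. Let $X$ be a Polish $G$-space and let $A\subseteq X$ be any set in $L(\R)$. Then either

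(I) there is $\theta:A\to2^{<\omega_1}$ in $L(\R)$ with $xE^X_Gy\Leftrightarrow\theta(x)=\theta(y)$ for all $x,y\in A$; or

(II) $E_0\sqsubseteq_cE^X_G|_A$.

\head{Proof.} Work in $L(\R)$. By 2.3(i) and (ii), the proof of 3.1 applies to the invariant set $G\cdot A$. In Case 1, restrict $\theta$ to $A$. In Case 2, every generic $k\in K(x)$ has $p(k)\in G\cdot A$. So 2.3(iii) gives a continuous map $q$, from a dense $G_\delta$ subset of $K(x)$ into $A$, with $q(k)E^X_Gp(k)$ throughout. This $q$ inherits (i) and (ii) of 1.3 from $p$, and (II) follows. $\Box$

\medskip
Since $\R/\Q$ injects into $2^\omega/E_0$, this proves 0.1. One can also read 0.1 directly from 3.1, because $A/G=(G\cdot A)/G$. Finally, as Hjorth points out, a theorem of Woodin gives the hypotheses of 3.1 for every invariant set under ZF+DC+$\mathrm{AD}_\R$. So the proof also recovers Hjorth's answer to Question 8.1.2 of Becker and Kechris \cite{bk}.

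\begin{thebibliography}{99}

\bibitem{bk} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Series 232, Cambridge University Press, 1996.

\bibitem{ck} A. E. Caicedo and R. Ketchersid, A trichotomy theorem in natural models of $\mathrm{AD}^+$, in \emph{Set theory and its applications}, Contemp. Math. 533 (2011), 227--258.

\bibitem{hkl} L. Harrington, A. S. Kechris and A. Louveau, A Glimm--Effros dichotomy for Borel equivalence relations, \emph{J. Amer. Math. Soc.} 3 (1990), 903--928.

\bibitem{definable} G. Hjorth, A dichotomy for the definable universe, \emph{J. Symbolic Logic} 60 (1995), 1199--1207.

\bibitem{orbit} G. Hjorth, Orbit cardinals: on the effective cardinalities arising as quotient spaces of the form $X/G$ where $G$ acts on a Polish space $X$, \emph{Israel J. Math.} 111 (1999), 221--261. Numbering as in arXiv:math/9611207.

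\bibitem{universal} G. Hjorth, A universal Polish $G$-space, \emph{Topology Appl.} 91 (1999), 141--150. Numbering as in arXiv:math/9701202.

\bibitem{hk} G. Hjorth and A. S. Kechris, Analytic equivalence relations and Ulm-type classifications, \emph{J. Symbolic Logic} 60 (1995), 1273--1300.

\bibitem{jech} T. Jech, \emph{Set theory}, third edition, Springer, 2003.

\bibitem{kanovei} V. Kanovei, On a Glimm--Effros dichotomy and an Ulm-type classification in Solovay model, arXiv:math/9507213.

\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{larson} P. B. Larson, \emph{Extensions of the axiom of determinacy}, American Mathematical Society, 2023.

\bibitem{solovay} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

\end{thebibliography}

\end{document}
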